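# Microscopic theory of quantum-magneto oscillations in bipartite spin clusters, and their node in the Mn(II)-[3×3] grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torque oscillations of antiferromagnetic molecular nanomagnets are derived from the microscopic spin Hamiltonian. For any bipartite cluster, the torque converges at large spin to a law of Lifshitz-Kosevich type, valid for any fixed ratio of anisotropy energy to level spacing. For the Mn(II)-[3×3] grid, period and level mixing are obtained in closed form. The mixing vanishes at $g\mu_BB=\sqrt{17}\,Js$, about 38 T, where the torque peaks turn into dips. A sign change of the mixing is also proved for the physical spin 5/2.

---

The de Haas-van Alphen effect owes its usefulness to the Onsager and Lifshitz-Kosevich (LK) formulas, which tie period, amplitude and temperature dependence to microscopic quantities [1]. Waldmann *et al.* discovered a molecular counterpart in the torque of the Mn(II)-[3×3] grid [2]. Torque oscillations were later found in heterometallic wheels [3] and in the ferric wheel CsFe$_8$ [4]. No formula of comparable scope has been available for them.

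In this work, we derive such a formula for an arbitrary bipartite cluster and prove that it is exact for large spins. We then show that the oscillation has two components, which compete at small angles, and determine which one prevails. For the grid, the theory accounts for the observed fading of the peaks and predicts a node, a phase reversal and a weak revival. Finally, we prove sign rules for the level mixing which hold at finite spin.

In Ref. [2], the data were reproduced numerically with a three-sublattice Hamiltonian, and each peak was traced to an avoided level crossing (LC) of two states; see also Ref. [5]. This two-level theory was completed in Ref. [6]. It is of first order in the anisotropy and takes the mixing at each LC as input. Beyond first order, the grid has been studied numerically [7]. A planar rotor with a field-dependent Berry phase was obtained semiclassically for wheels [8,9] and for wheels with a small excess spin [10], using two rigid sublattices and in-plane fields well below saturation. The rotor picture is due to these works. Here it is proved for any bipartite coupling graph, any tilt angle and any field at which the spins are canted. We will see that two rigid sublattices miss the node.

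We consider $N$ spins $s_i$ on a connected bipartite graph, with bonds $J_{ij}>0$ and

$$
H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-bS^z+\sum_iD_i\,(S_i^x\cos\varphi+S_i^z\sin\varphi)^2\equiv H_0-bS^z+H_D .\tag{1}
$$

Here $b=g\mu_BB$, and $\varphi$ is the angle between the field and the plane normal to the anisotropy axis. The torque is $\tau=-\partial F/\partial\varphi$, and $k_B=1$, $\beta=1/T$. The sublattices carry signs $\eta_i=\pm1$, chosen such that $S_0=\sum_i\eta_is_i\ge0$.

We use the Marshall basis, in which $|m_1\dots m_N\rangle$ is multiplied by $(-1)^{s_i-m_i}$ for each site with $\eta_i=-1$. By the Marshall-Lieb-Mattis theorem [11], the lowest state $\Phi_M$ of $H_0$ with $S^z=M$ is unique, has strictly positive components in this basis, and has total spin $\max(|M|,S_0)$. Its energy is denoted by $E_M$.

The large-spin limit is defined by $s_i=\lambda\sigma_i$, $b=\lambda h$, $D_i=d_i/\lambda^2$ and $\lambda\to\infty$, at fixed $J_{ij}$ and $T$. It keeps the anisotropy energy, the LC spacing and the temperature comparable. With $x_i=\sigma_i\cos\theta_i$ and $\rho_i=\sigma_i\sin\theta_i$, the classical exchange energy is

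$$U(x)=\sum_{\langle ij\rangle}J_{ij}(x_ix_j-\rho_i\rho_j).$$

We call $h>0$ a canting field if $U-h\sum_ix_i$ is stationary at a point with all $0<\theta_i<\pi$, that is,

$$
\sum_jJ_{ij}\sigma_j\sin(\theta_i+\theta_j)=h\sin\theta_i .\tag{2}
$$

The Hessian of a bond term with respect to $(x_i,x_j)$ has a positive diagonal and the determinant $[J_{ij}\sigma_i\sigma_j\sin(\theta_i+\theta_j)/\rho_i\rho_j]^2$. Thus $U$ is convex. By Eq. (2), every site has a bond with nonzero determinant, so the Hessian $U''$ is positive definite at the solution. The solution is therefore the unique minimum and depends smoothly on $h$. It defines $\mu=\sum_ix_i$, $\epsilon=dh/d\mu>0$, and

$$
A=\sum_iD_is_i^2\sin^2\theta_i,\qquad W=\sum_i\eta_iD_is_i^2\sin\theta_i\cos\theta_i,\qquad Q=\sum_iD_is_i^2\cos^2\theta_i .\tag{3}
$$

Our main result is the following.

**(I)** *As $\lambda\to\infty$, the torque and each low-lying excitation energy of $H$ differ by $o(1)$ from those of the rotor*

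$$
H_{\rm rot}=\frac\epsilon2(-i\partial_\psi-\nu)^2+V(\psi),\qquad V=A\cos^2\!\varphi\,\cos^2\!\psi+W\sin2\varphi\,\cos\psi+Q\sin^2\!\varphi ,\tag{4}
$$

*acting on $2\pi$-periodic functions. Here $\nu=\lambda\mu-e_1'(\mu)/\epsilon-S_0$, and $e_1$ is the ground-state energy of the oscillator (6) below. The convergence is uniform in $\varphi$, on compact sets of canting fields, and on compact sets of temperatures $T>0$.*

The rotor spectrum has period 1 in $\nu$, and $d\nu/db=1/\epsilon+O(1/\lambda)$. The oscillation period in $b$ is thus $\epsilon$, which is the analog of Onsager's relation. The LCs lie at half-integer $\nu$ and the plateau centers at integer $\nu$.

To prove (I), we first analyze $H_0$ in a sector with $M/\lambda$ in a small interval $I$ around $\mu(h)$. Let $\bar x$ minimize $U$ at fixed $\sum_ix_i=M/\lambda$. The minimum $e_0(M/\lambda)$ is convex and obeys $e_0'=h$ and $e_0''=\epsilon$ at $\mu(h)$. Below, $c$ and $C$ denote positive constants independent of $\lambda$. With unit vectors $\delta_i$,

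$$
\langle f|H_0|f\rangle=\sum_m\Big[\sum_{\langle ij\rangle}t_{ij}(m)\,|f(m+\delta_i-\delta_j)-f(m)|^2+P(m)|f(m)|^2\Big],\tag{5}
$$

where

$$t_{ij}=\tfrac12J_{ij}\sqrt{(s_i-m_i)(s_i+m_i+1)(s_j+m_j)(s_j-m_j+1)},\qquad P=\sum_{\langle ij\rangle}(J_{ij}m_im_j-t_{ij}-t_{ji}).$$

One has $P\ge\lambda^2U(m/\lambda)-C\lambda^{3/2}$ everywhere, and $P=\lambda^2U(m/\lambda)+O(\lambda)$ for $m/\lambda$ near $\bar x$. We set $m=\lambda\bar x+\sqrt\lambda\,y$, with $\sum_iy_i=0$, and $K=(H_0-\lambda^2e_0)/\lambda$. Convexity and $U''>0$ then give $(P-\lambda^2e_0)/\lambda\ge c|y|^2-C$ in the whole sector.

On smooth, rapidly decaying functions of $y$, Taylor expansion yields $K=K_0+\lambda^{-1/2}K_1+\lambda^{-1}K_2+O(\lambda^{-3/2})$. The $K_l$ are differential operators of parity $(-1)^l$ with polynomial coefficients, smooth in $M/\lambda$, and

$$
K_0=\tfrac12\,y\cdot U''y-\tfrac12\sum_{\langle ij\rangle}J_{ij}\Big[\rho_i\rho_j(\partial_i-\partial_j)^2+\frac{\sigma_i\rho_j}{\rho_i}+\frac{\sigma_j\rho_i}{\rho_j}\Big].\tag{6}
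$$

Since the graph is connected, $K_0$ is a harmonic oscillator with $N-1$ positive frequencies. We follow the usual method for such operators [12].

Take a sequence of normalized states with bounded $\langle K\rangle$. By Eq. (5), $\langle|y|^2\rangle$ is bounded, and so are the $L^2$ norms of the difference quotients on bounded regions of $y$. By Rellich's theorem, a subsequence of the interpolated states converges in $L^2$, and the $K_0$ energy of the limit is at most $\liminf\langle K\rangle$. We apply this to the span of the two lowest eigenstates of $K$. The min-max principle shows that the second level of $K$ lies asymptotically at or above that of $K_0$. This is uniform on $I$, since $M/\lambda$ may vary along the sequence.

Next, let $\xi_0$ be the Gaussian ground state of $K_0$, with energy $e_1$. Parity gives $\langle\xi_0|K_1|\xi_0\rangle=0$. Rayleigh-Schrödinger theory therefore produces $\xi=\xi_0+\lambda^{-1/2}\xi_1+\lambda^{-1}\xi_2$ and a number $e_2$, smooth in $M/\lambda$, such that

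$$\|(K-e_1-e_2/\lambda)\xi\|=O(\lambda^{-3/2})\|\xi\|.$$

Each $\xi_l$ is a polynomial times $\xi_0$, so cutting it off outside a fixed neighborhood of $m/\lambda=\bar x$ costs an exponentially small error. By the bound on the second level, $\xi$ can only approximate the lowest state. Hence

$$
E_M=\lambda^2e_0(M/\lambda)+\lambda e_1(M/\lambda)+e_2(M/\lambda)+O(\lambda^{-1/2}),\tag{7}
$$

and the rest of the sector lies at least $c\lambda$ higher. Moreover, $\Phi_M$ equals a normalized Gaussian of width $\sim\sqrt\lambda$ in $m$, up to $O(\lambda^{-1/2})$. Changing $M$ by one moves its center by $O(1)$. Therefore, in norm,

$$
S_i^z\Phi_M=\lambda x_i\Phi_M+O(\sqrt\lambda),\qquad S_i^\pm\Phi_M=\lambda\eta_i\rho_i\Phi_{M\pm1}+O(\sqrt\lambda).\tag{8}
$$

We now identify $\Phi_M$ with $e^{in\psi}$, where $n=M-S_0$. For bounded $n-\nu$, Eq. (7) gives

$$E_M-bM=E_*+\tfrac\epsilon2(n-\nu)^2+o(1),$$

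with $E_*$ independent of $n$. Throughout $I$, it gives $E_M-bM\ge E_*+c(n-\nu)^2-C$. All other eigenstates of $H_0-bS^z$ lie at least $c\lambda$ above $E_*$. For sectors outside $I$, this follows from the global bound on $P$ and the convexity of $e_0$.

The norm of $H_D$ is bounded independently of $\lambda$. By Eq. (8), $H_D$ acts on $\Phi_M$ as $\sum_id_i(\eta_i\rho_i\cos\varphi\cos\psi+x_i\sin\varphi)^2=V(\psi)$, up to $O(\lambda^{-1/2})$.

We shift $n$ by the integer part of $\nu$ and pass to any subsequence on which $h$, $\varphi$, $T$ and the fractional part of $\nu$ converge. For large $C$, the resolvent $(H_0-bS^z-E_*+C)^{-1}$ converges in norm to the compact resolvent of the free rotor, both being extended by zero. Also, $H_D$ converges strongly to $V$ on the rotor states. The Neumann series in $H_D$ then converges term by term in norm, and each eigenvalue of $H-E_*$ tends to that of $H_{\rm rot}$.

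No level is shifted by more than $\|H_D\|$, and there are only $O(\lambda^N)$ levels. The above bounds thus dominate the partition sum, and $F-E_*\to F_{\rm rot}$. Finally, $|\partial_\varphi^2F|\le\|\partial_\varphi^2H_D\|+\beta\|\partial_\varphi H_D\|^2$ is bounded, so $\partial_\varphi F$ converges too. This proves (I).

We now evaluate the rotor for easy-axis ions, $A<0$, and $0<\varphi<\pi/2$. After shifting $\psi$ by $\pi$ if necessary, $V={\rm const}-u_1\cos\psi-u_2\cos2\psi$, with $u_1=|W|\sin2\varphi$ and $u_2=\frac12|A|\cos^2\varphi$. The torque is

$$
\tau=(\tfrac12A-Q)\sin2\varphi+2|W|\cos2\varphi\,\langle\cos\psi\rangle_\nu-\tfrac12|A|\sin2\varphi\,\langle\cos2\psi\rangle_\nu .\tag{9}
$$

The second term is the level-mixing signal of Ref. [2], now to all orders. The third stems from $|\Delta M|=2$ processes. It is the only oscillating term in symmetric wheels [4], where $W=0$.

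Sorting the imaginary-time paths by their winding number $w$ gives, up to a factor independent of $\nu$,

$$
Z(\nu)\propto1+2\sum_{w\ge1}Y_w\,e^{-w^2\zeta}\cos2\pi w\nu,\qquad\zeta=\frac{2\pi^2T}{\epsilon}.\tag{10}
$$

Here $Y_w=z_w/z_0$, and $z_w$ is the average of $\exp[-\int_0^\beta V(\psi(t)+2\pi wt/\beta)\,dt]$ over free closed paths without winding. Expanding $z_w$ in $u_1$ and $u_2$ produces nonnegative Gaussian averages times phases, and all phases equal 1 for $w=0$. Hence $0<Y_w\le1$: the anisotropy acts as an intrinsic damping factor.

For $V=0$, Jacobi's triple product turns Eq. (10) into

$$F_{\rm osc}=T\sum_{w\ge1}\frac{(-1)^w\cos2\pi w\nu}{w\sinh w\zeta},$$

the LK series of a two-dimensional electron gas with cyclotron energy $\epsilon$. In general, the oscillating torque is $T\,\partial_\varphi$ of the logarithm of Eq. (10). Its leading term is $2T(\partial_\varphi Y_1)e^{-\zeta}\cos2\pi\nu$. The phase of the oscillation is settled by the following statement.

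**(II)** *For all $T>0$, all noninteger $\nu$, and $k=1,2$,*

$$
\langle\cos k\psi\rangle_\nu>\langle\cos k\psi\rangle_0\qquad\text{if }u_k>0 .\tag{11}
$$

*Furthermore, there is a threshold $W_c(A,\epsilon,T)>0$ with the following property. At small angles, the torque at an LC exceeds that at the plateau center if $|W|>W_c$, and falls below it if $|W|<W_c$. As $T\to0$, $W_c=O(\sqrt T)$.*

We adapt Ginibre's duplicate variables [13] to the momentum representation. Take two rotors with offsets $\nu$ and $0$ and momenta $n$ and $n'$. Put $p=n+n'$ and $q=n-n'$, which have equal parity. The kinetic energy becomes $\frac\epsilon4[(p-\nu)^2+(q-\nu)^2]$. With $X_k^\pm|p\rangle=\frac12(|p+k\rangle\pm|p-k\rangle)$, one has

$$\cos k\psi\pm\cos k\psi'=2X_k^\pm\otimes X_k^\pm .$$

Let $G_t=e^{-t\epsilon(p-\nu)^2/4}$. Dropping the constant in $V$, the absolutely convergent Dyson series reads

$$
Z(\nu)Z(0)\big[\langle\cos k\psi\rangle_\nu-\langle\cos k\psi\rangle_0\big]=2\sum_{l\ge0}\sum_{k_1\dots k_l}\prod_{j=1}^l(2u_{k_j})\int dt\sum_{\alpha}\Big({\rm Tr}_\alpha\,X_k^-G_{t_0}X^+_{k_1}G_{t_1}\cdots X^+_{k_l}G_{t_l}\Big)^2 .\tag{12}
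$$

The integral runs over $t_j\ge0$ with $\sum_jt_j=\beta$, and ${\rm Tr}_\alpha$ sums the diagonal elements with $p$ of parity $\alpha$. All matrices are real, so every term is nonnegative.

For $l=1$, $k_1=k$ and small $t_0$, the even trace is

$$\tfrac14k\epsilon t_0\sum_{p\ \rm even}(p-\nu)e^{-\beta\epsilon(p-\nu)^2/4}+O(t_0^2).$$

The sum is proportional to the derivative of a theta function of period 2. By the triple product, it vanishes only at integer $\nu$. This proves Eq. (11).

Now write $\langle\cos\psi\rangle_\nu=\chi(\nu)u_1+O(u_1^3)$, and let $\delta$ denote the value at $\nu=1/2$ minus that at $\nu=0$. Equation (9) gives

$$
\delta\tau=\big[4W^2\,\delta\chi-|A|\,\delta\langle\cos2\psi\rangle\big]\varphi+O(\varphi^3).\tag{13}
$$

Both differences are evaluated at $\varphi=0$, so they do not depend on $W$. Both are positive by Eq. (12), the first through the terms linear in $u_1$. This defines $W_c^2=|A|\,\delta\langle\cos2\psi\rangle/(4\,\delta\chi)$.

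At $\varphi=0$, even and odd $n$ decouple, and each class has a positive ground state by the Perron-Frobenius theorem. At $\nu=1/2$, the two are degenerate under $n\to1-n$, and $\cos\psi$ connects them with a matrix element $\Gamma>0$. Thus $\chi(1/2)\simeq\Gamma^2/T$. At $\nu=0$ the ground state is nondegenerate, so $\chi(0)$ stays bounded. This completes the proof of (II).

At small tilt, the gap at an LC is $2\Gamma|W|\sin2\varphi$ and the zero-temperature peak height is $2\Gamma|W|$. For $|A|\ll\epsilon$, $\Gamma\to1/2$ and the two-level result of Ref. [2] is recovered. For $W=0$ or $\varphi\ge45^\circ$, Eqs. (9) and (11) show that the oscillation is inverted at every temperature, with its maxima at the plateau centers.

We turn to the grid, with uniform $J$, $D$ and $s$, and put $h=b/(Js)$. As in Ref. [2], the corners are numbered 1, 3, 5, 7, the edges 2, 4, 6, 8, and the center 9. The edges have $\eta_i=-1$. By uniqueness, the solution of Eq. (2) has the symmetry of the square, so that

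$$2\sin(\theta_1+\theta_2)=h\sin\theta_1,\qquad4\sin(\theta_2+\theta_9)=h\sin\theta_9,\qquad4\sin\theta_1+\sin\theta_9=4\sin\theta_2 .$$

The first two equations are solved by

$$(\sin\theta_1,\cos\theta_1)=\frac{(2\sin\theta_2,\;h-2\cos\theta_2)}{r},\qquad(\sin\theta_9,\cos\theta_9)=\frac{(4\sin\theta_2,\;h-4\cos\theta_2)}{R},$$

with $r^2=h^2-4h\cos\theta_2+4$ and $R^2=h^2-8h\cos\theta_2+16$. The third becomes $2/r+1/R=1$. Hence

$$
R=\frac r{r-2},\qquad h^2=8+2r^2-R^2,\qquad4h\cos\theta_2=12+r^2-R^2 .\tag{14}
$$

It follows that $16h^2\sin^2\theta_2=[(r+2)^2-R^2][R^2-(r-2)^2]$. This is positive for $(1+\sqrt{17})/2<r<4$. On that interval, $h$ rises monotonically from $(\sqrt{17}-3)/2$ to the saturation value 6.

Summing the cosines gives $\mu=h(1+2/r)$. Equation (3) gives

$$\frac{hW}{Ds^2\sin\theta_2}=\frac{4(4+3r^2-R^2)}{r^2}+\frac{4(r^2-4)}{R^2}-12-r^2+R^2,$$

and this expression factorizes. Differentiating $\mu$ for the period, we obtain:

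**(III)** *Throughout the canted range of the grid, $Q=9Ds^2-A$ and*

$$
\frac J\epsilon=1+\frac2r-\frac{h^2}{r^3+R^3},\qquad A=4Ds^2\sin^2\theta_2\Big(1+\frac4{r^2}+\frac4{R^2}\Big),
$$

$$
W=Ds^2\,\frac{\sin\theta_2}{h}\Big(1-\frac4{r^2}\Big)\Big(1-\frac4{R^2}\Big)(R^2-r^2).\tag{15}
$$

*Since $r,R>2$, the mixing $W$ has exactly one zero in this range. It is simple and lies at $r=R=3$, that is, at $g\mu_BB=\sqrt{17}\,Js$ and $M\simeq5\sqrt{17}\,s/3$.*

By (II), the small-angle oscillation is inverted in a window around this field at every temperature. On either side, the peaks return at sufficiently low temperature. Being simple, the zero survives small changes of the $J_{ij}$ and $D_i$.

The node requires the center to cant differently from the corners. For two rigid sublattices of $N_+>N_-$ identical ions, $N_+\sin\theta_+=N_-\sin\theta_-$ and $\mu>0$ imply $\cos\theta_+>|\cos\theta_-|$. Then $W\propto\sin\theta_+(\cos\theta_+-\cos\theta_-)$ never vanishes. The analogy between the grid and a doped wheel [7] thus fails at high fields. The three-sublattice model of Ref. [2] does distinguish the center, but to our knowledge no node has been reported for it.

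With the values $J=5.0$ K, $D=-0.14$ K and $s=5/2$ of Ref. [2], and $g=2$, Eqs. (14) and (15) give:

| $r$ | $B$ (T) | $\epsilon$ (K) | $A$ (K) | $W$ (K) |
|---|---|---|---|---|
| 2.565 | 6.9 | 2.8 | −3.3 | −3.8 |
| 2.6 | 15.4 | 2.9 | −6.3 | −2.0 |
| 2.7 | 25.8 | 3.0 | −5.4 | −0.72 |
| 3 | 38.4 | 3.7 | −3.1 | 0 |
| 3.5 | 48.4 | 4.6 | −1.3 | +0.09 |

Canting starts at 5.2 T, close to the observed onset of the oscillations. Near 7 T and at $\varphi=2.8^\circ$, $|W|\sin2\varphi\approx0.37$ K, compared with the gaps of about 0.3 K calculated in Ref. [2]. The fivefold drop of $|W|$ up to 26 T accounts for the fading of the peaks. The thermal factor $e^{-\zeta}$ is about 0.06 at 0.4 K but only $10^{-6}$ at 2 K. Also, $|A|$ exceeds $\epsilon$ over the measured range, so the all-order treatment is needed.

One may ask whether the sign change is an artifact of large spins. At finite spin, the first-order gap at an isolated LC $S\to S+1$ is $|W_S\sin2\varphi|$, where

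$$
W_S=\tfrac12\sum_iD_i\,\langle\Phi_{S+1}|\{S_i^z,S_i^+\}|\Phi_S\rangle .\tag{16}
$$

By Eq. (8), $W_S$ tends to $W$ in the large-spin limit.

**(IV)** *(a) Consider any connected bipartite cluster with $S_0>0$. If the nonzero $D_i$ have a common sign, and at least one belongs to an ion with $s_i\ge1$, then $W_{S_0}$ is nonzero and has that sign. (b) For the uniform grid with any $s\ge1$ and $D\neq0$,*

$$W_s/D>0,\qquad W_{9s-2}/D<0,\qquad W_{9s-1}=0 .$$

For (a), we use $[S^-,(S_i^+)^2]=-2\{S_i^z,S_i^+\}$ and $S^+\Phi_{S+1}=0$ to write

$$W_S=\tfrac14\sum_iD_i\langle\Phi_{S+1}|(S_i^+)^2S^-|\Phi_S\rangle .$$

For $S=S_0>0$, the state $S^-\Phi_{S_0}$ is a multiple of $\Phi_{S_0-1}$. To find the sign, let $\Sigma_\pm$ be the sums of the $s_i$ on the two sublattices. The sector $M=S_0-1$ has $2\Sigma_-+1\le2\Sigma_+$ spin deviations, so it contains a configuration with all deviations on the sublattice $\eta=+1$. Only terms $S_i^-$ with positive matrix elements lead to this configuration. The multiple is therefore positive.

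The operator $(S_i^+)^2$ is nonnegative in the Marshall basis on *both* sublattices. It does not vanish on this sector if $s_i\ge1$, because there are at least two deviations. All terms of the sum thus share the sign of the $D_i$. This proves (a) and the first inequality in (b).

For the rest of (b), write $\{S_i^z,S_i^+\}=(2s-1-2n_i)S_i^+$ with $n_i=s-S_i^z$. Since $S^+\Phi_S=0$,

$$W_S=-D\sum_i\langle\Phi_{S+1}|n_iS_i^+|\Phi_S\rangle .$$

This vanishes if $\Phi_{S+1}$ is the polarized state $|{\uparrow}\rangle$, which gives $W_{9s-1}=0$.

The lowest one-magnon state has amplitudes $1,-2,4$ on corners, edges and center, since this eigenvector of the graph Laplacian has the Marshall signs. We write

$$\Phi_{9s-2}=\sum_{ij}\eta_i\eta_j\,g_{ij}\,S_i^-S_j^-|{\uparrow}\rangle,\qquad g_{ij}=g_{ji}>0 .$$

By uniqueness, $g$ has the symmetry of the square. The operator $n_iS_i^+$ selects the amplitude $g_{ii}$, so $W_{9s-2}$ is a positive multiple of $-D(g_{11}-2g_{22}+g_{99})$.

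Let $E_{9s-2}=E_{9s}-Js\Lambda$ and $a=1/(2s)$. Commuting $H_0$ through the two lowering operators gives

$$\Lambda g_{ij}=\sum_{k\sim i}(g_{ij}+g_{kj})+\sum_{k\sim j}(g_{ij}+g_{ik})-a\,\mathbb 1_{i\sim j}\,(2g_{ij}+g_{ii}+g_{jj}),$$

where $\sim$ denotes neighbors. We need seven of these equations:

$$
\begin{aligned}
&(\Lambda-4)g_{11}=4g_{12},\qquad(\Lambda-6)g_{22}=4g_{12}+2g_{29},\qquad(\Lambda-8)g_{99}=8g_{29},\\
&(\Lambda-4)g_{13}=2g_{12}+2g_{14},\qquad(\Lambda-6)g_{19}=2g_{12}+2g_{14}+2g_{29},\\
&(\Lambda-5+2a)g_{12}=(1-a)(g_{11}+g_{22})+g_{13}+g_{19}+g_{24},\\
&(\Lambda-7+2a)g_{29}=(1-a)(g_{22}+g_{99})+2g_{19}+2g_{24}+g_{26}.
\end{aligned}\tag{17}
$$

The first line implies $\Lambda>8$ and $g_{11}<g_{12}$. The second implies $g_{19}>g_{13}$. Subtracting the last two equations then yields

$$(\Lambda-7+2a)(g_{29}-g_{12})=2g_{12}+(1-a)(g_{99}-g_{11})+(g_{19}-g_{13})+g_{24}+g_{26}>0 ,$$

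so $g_{29}>g_{12}$. Using the first line again,

$$
g_{11}-2g_{22}+g_{99}=\frac4{\Lambda-6}\Big[\frac{\Lambda-4}{\Lambda-8}\,g_{29}-\frac{\Lambda-2}{\Lambda-4}\,g_{12}\Big]>0,\tag{18}
$$

because $(\Lambda-4)^2-(\Lambda-2)(\Lambda-8)=2\Lambda>0$. This proves (IV). In the full spin-5/2 Hamiltonian of the grid, the mixing thus has opposite signs at the first and the nineteenth LC, and it vanishes at the twentieth.

The scope of these results should be kept in mind. Statements (I)–(III) are exact in the large-spin limit, and we have not bounded the corrections at $s=5/2$. The table, including the value of 38 T, is therefore a leading-order estimate. Statement (IV) is exact at finite spin, but it concerns first-order mixing and does not locate the sign change. The revived mixing is only a few percent of its low-field value, so the revived peaks will need correspondingly low temperatures.

In conclusion, the quantum-magneto oscillations of any bipartite spin cluster obey, for large spins, a single law whose parameters follow from the classical canted state. It contains the level-mixing peaks of the grid and the oscillations of symmetric wheels as two competing terms, and it fixes their period, thermal damping and phase. For Mn(II)-[3×3] it predicts a node of the level mixing and a reversal of the oscillations, at fields within reach of present magnets.

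---

[1] D. Shoenberg, *Magnetic Oscillations in Metals* (Cambridge University Press, Cambridge, 1984).

[2] O. Waldmann, S. Carretta, P. Santini, R. Koch, A. G. M. Jansen, G. Amoretti, R. Caciuffo, L. Zhao, and L. K. Thompson, Phys. Rev. Lett. **92**, 096403 (2004); cond-mat/0401304. Our signs of $J$ and of the field are opposite to theirs.

[3] S. Carretta *et al.*, Phys. Rev. B **72**, 060403 (2005); cond-mat/0412628.

[4] O. Waldmann *et al.*, Phys. Rev. Lett. **102**, 157202 (2009); arXiv:0902.4564.

[5] S. Carretta *et al.*, Eur. Phys. J. B **36**, 169 (2003); cond-mat/0310046.

[6] O. Waldmann, *Field-induced level crossings in spin clusters: Thermodynamics and magneto-elastic instability*, cond-mat/0703747.

[7] O. Waldmann, Phys. Rev. B **71**, 094412 (2005); cond-mat/0502027.

[8] A. Chiolero and D. Loss, Phys. Rev. Lett. **80**, 169 (1998).

[9] The analogy with a Josephson junction is developed in *Macroscopic Quantum Oscillations of Antiferromagnetic Nanoclusters in a Swept Magnetic Field*, cond-mat/0004074.

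[10] F. Meier and D. Loss, Phys. Rev. B **64**, 224411 (2001).

[11] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); M. Klein and E. Rosenberger, J. Funct. Anal. **257**, 3409 (2009).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
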